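\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\piece}[1]{G\langle #1\rangle}

\begin{document}

\title{NC Algorithms for Petersen's Theorem and\\ for Rounding Nonbipartite Fractional Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1891, Petersen proved that every bridgeless cubic graph has a perfect matching. Randomized parallel algorithms for finding one have been known since the 1980s, but the known deterministic methods, including the recent NC algorithm for bipartite matching, do not apply to these graphs. We give an NC algorithm for this problem. More generally, for every fixed $r$, we obtain NC algorithms for the following problems:
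\begin{itemize}\itemsep 0pt
\item Finding a perfect matching in an $r$-graph, an $r$-regular multigraph in which at least $r$ edges leave every odd set of vertices. The matching can be made to avoid any $r-1$ given edges.
\item Finding a maximum matching in an $r$-regular $(r-1)$-edge-connected graph.
\item Rounding any point of Edmonds' matching polytope whose coordinates are multiples of $1/r$ to a matching of at least the same size.
\end{itemize}
The graphs need not be bipartite and need not exclude any minor. The main new idea is a test that allows many local changes to a graph to be made at once without violating any odd-set constraint. When the test rejects most of the changes, the graph must contain many large subgraphs with few boundary edges, and these can eventually be replaced by small mimicking networks.
\end{abstract}

\section{Introduction}

Can a perfect matching be found in NC, that is, deterministically in polylogarithmic time on polynomially many processors? This question has been central to parallel computation since the discovery of randomized algorithms for the problem~\cite{KUW,MVV}. Chatterjee, Ghosh, Gurjar, Raj, and Thierauf have recently answered it for bipartite graphs~\cite{CGGRT,KS}. For general graphs, where the parity of vertex sets matters, the known polylogarithmic-time deterministic algorithms need quasi-polynomially many processors~\cite{ST}. NC algorithms exist for some nonbipartite classes, notably the planar and bounded-genus graphs~\cite{AV,San} and the one-crossing-minor-free graphs~\cite{EV}. These algorithms ultimately depend on counting perfect matchings with determinants.

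The oldest theorem on nonbipartite matching lies beyond all of these methods. Petersen proved that every bridgeless cubic graph has a perfect matching~\cite{Pet}. Every graph is a minor of a bridgeless cubic graph, and counting perfect matchings is \#P-hard even in the bipartite ones~\cite{DL}. On the other hand, we know in advance that a perfect matching exists, and we even know a convex combination of perfect matchings: the vector with value $1/3$ on every edge. So the whole difficulty is to round a given fractional solution while respecting Edmonds' exponentially many odd-set constraints. To our knowledge, no NC algorithm for doing so was known. In this paper, we give one.

Our algorithm works for a larger family. Following Seymour~\cite{Sey}, an \emph{$r$-graph} is an $r$-regular multigraph in which at least $r$ edges leave each set of an odd number of vertices. The $3$-graphs are exactly the bridgeless cubic multigraphs. We show that for every fixed $r$, a perfect matching in an $r$-graph can be found in NC (Theorem~\ref{thm:main}). We then show that any point of the matching polytope, of any graph, can be rounded in NC without loss of size, provided that its coordinates have a fixed common denominator (Theorem~\ref{thm:round}). This yields parallel versions of several classical existence theorems (Corollary~\ref{cor}).

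We do not settle the problem for general graphs, or for all minor-closed families as asked by Eppstein and Vazirani~\cite{EV}. The assumption on odd sets is essential to our method, and it cannot be dropped without solving the general problem, which reduces to perfect matching in cubic graphs with bridges~\cite{DK}. The exponents in our time and processor bounds are large and depend on~$r$.

\subsection{Technical ideas}

We repeatedly transform an $r$-graph into a smaller $r$-graph whose perfect matchings can be lifted back to the original. The basic step is a \emph{rotation}, which alternately raises and lowers the edge multiplicities around an even cycle until some multiplicity reaches zero. Rotations, and the contraction of the odd sets that block them, were used by Mahajan and Varadarajan~\cite{MV} and by Anari and Vazirani~\cite{AV}. Those algorithms rely on counting to keep a valid fractional solution while many cycles change at once. We have no way to count, and this leaves two problems.

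The first is that an odd set may block a rotation after a fractional step. If denominators were allowed to grow from round to round, we would lose the bounded degree on which the algorithm depends. We show that after the blocking set has been contracted, the weights on the cycle can always be moved back to integers, possibly at the cost of further contractions.

The second problem is that rotations far apart in the graph can jointly destroy a cut that none of them destroys alone. Our main new idea addresses this. We put the cycles in order, and test each one in the graph from which it and all earlier cycles have been deleted. The test asks whether a cut of fewer than $r$ edges separates two large connected sets near the cycle. We prove that all cycles that pass can be rotated simultaneously. If half of the cycles fail, then the graph has many disjoint large sets with few boundary edges. Testing against all predecessors is familiar from the parallel computation of a basis~\cite{BGH}. The alternative between high connectivity and small cuts with large sides is familiar from parameterized algorithms~\cite{KT,CCHPP}.

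When the number of boundary edges is constant, such a set can be replaced by a constant-size network that behaves in the same way. For this we extend the matching-mimicking networks of Eppstein and Vazirani~\cite{EV} so that they also mimic cuts and their parities. Mimicking networks for cuts are due to Hagerup et al.~\cite{HKNR}, and replacement by finitely many representatives is a standard method of graph reduction~\cite{ACPS,BH,BFLPST}. However, our test bounds the number of boundary edges only in terms of the cycle length, which can be logarithmic. We overcome this by showing that at the best choice of cycle length, either the rotations succeed or the length is bounded by a constant.

\subsection{History and related results}

Frink's proof of Petersen's theorem~\cite{Fri} removes two vertices at a time, and undoing a removal may require a long alternating cycle. Biedl et al.~\cite{BBDL} avoided these cycles and obtained a near-linear sequential algorithm, which was improved by Diks and Sta\'nczyk~\cite{DS} and then to $O(n\log n)$ time by Gawrychowski and Wasylkiewicz~\cite{GW}. These algorithms keep one forbidden edge and always reduce the graph next to it, so they make one reduction at a time.

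In the parallel setting, regular \emph{bipartite} graphs were among the first to be understood. Lev, Pippenger, and Valiant~\cite{LPV} found their perfect matchings in NC, and Sharan and Wigderson~\cite{SW} gave another algorithm for bipartite cubic graphs. Kulkarni, Mahajan, and Varadarajan~\cite{KMV} used rotations to find perfect matchings in some bipartite classes and half-integral solutions in some nonbipartite ones. Other nonbipartite classes with NC algorithms include the claw-free graphs~\cite{CNN} and the graphs of minimum degree at least $n/2$~\cite{DHK}. Anari and Vazirani~\cite{AV2} reduced finding a matching to a weighted decision problem. Their reduction asks about weighted minors of the input, so it does not apply to a class in which the existence of a matching is all that is known.

\section{Reductions and Mimicking Pieces}

Throughout, $r\ge 3$ is fixed and all constants may depend on it. Smaller values of $r$ can be handled by tripling every edge. Logarithms have base two. Graphs may have parallel edges but no loops. A \emph{link} is a pair of adjacent vertices, and its \emph{multiplicity} is the number of edges joining them. A \emph{cycle} is a cycle of the underlying simple graph. For a vertex set $S$, we write $\delta(S)$ for the set of edges leaving $S$, and $d(S)=|\delta(S)|$. We call $S$ \emph{odd} if $|S|$ is odd, and \emph{connected} if it induces a connected subgraph. Every component of an $r$-graph is an $r$-graph and has an even number of vertices.

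We use without comment the facts that connected components~\cite{SV} and maximal independent sets~\cite{Lub} can be found in NC. The second fact lets us select a maximal disjoint subfamily from any polynomial-size family of sets. We also need the following description of the perfect $b$-matching polytope.

\begin{theorem}[Edmonds~\cite{Edm2}; see {\cite[Chapter 31]{Sch}}]
\label{thm:edmonds}
Let each vertex $v$ of a graph have a nonnegative integer $b_v$. A nonnegative real edge weighting $x$ is a convex combination of nonnegative integer weightings $z$ satisfying $z(\delta(v))=b_v$ for all $v$ if and only if $x(\delta(v))=b_v$ for all $v$, and $x(\delta(Q))\ge 1$ for every vertex set $Q$ such that $\sum_{v\in Q}b_v$ is odd.
\end{theorem}

Taking every $b_v=1$ shows that each $r$-graph has a perfect matching. It also gives the standard property of tight odd sets.

\begin{lemma}
\label{lem:tight}
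Let $S$ be an odd set in a graph with positive edge weights $x$. Suppose that $x(\delta(v))=r$ for all $v\in S$, that $x(\delta(T))\ge r$ for all odd $T\subseteq S$, and that $x(\delta(S))=r$. Then each edge leaving $S$ can be extended, by edges inside $S$, to a matching that covers $S$.
\end{lemma}

\begin{proof}
Contract the complement of $S$ to one vertex. The resulting graph has an even number of vertices, so every odd set has the same cut as an odd subset of $S$. By Theorem~\ref{thm:edmonds}, $x/r$ is a convex combination of its perfect matchings. As all weights are positive, every edge belongs to one of them.
\end{proof}

\begin{definition}
A \emph{piece} is a graph together with labeled \emph{dangling edges}, each having one endpoint in the graph, such that every vertex has degree $r$ when dangling edges are counted. A vertex set $U$ in an $r$-regular graph $G$ defines a piece $\piece{U}$ whose dangling edges are $\delta(U)$. A \emph{pattern} of a piece is a set of dangling edges that can be completed, by internal edges, to a set meeting each vertex exactly once. A piece $P'$ is a \emph{substitute} for $P$ if it has the same labels and each of its patterns is a pattern of~$P$.
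\end{definition}

\begin{definition}
The \emph{size} $\sigma(G)$ of a graph is its number of vertices plus its number of links. A \emph{reduction} of an $r$-graph $G$ with $N$ vertices replaces the pieces on some disjoint sets, each of $\log^{O(1)}N$ vertices, by substitutes, so that the result $G'$ is again an $r$-graph. Its \emph{gain} is $\sigma(G)-\sigma(G')$.
\end{definition}

\begin{lemma}
\label{lem:lift}
Given a reduction from $G$ to $G'$ and a perfect matching of $G'$, we can find a perfect matching of $G$ in NC.
\end{lemma}

\begin{proof}
Keep the matched edges that are not internal to a substitute. On each replaced piece they form a pattern. Complete these patterns in parallel, using one processor per piece to run Edmonds' polynomial-time algorithm~\cite{Edm1}.
\end{proof}

We will use three kinds of reduction. The first is the usual contraction of a vertex with its two neighbors. Call a vertex \emph{thin} if it has at most two distinct neighbors.

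\begin{lemma}
\label{lem:thin}
In a connected $r$-graph with more than two vertices, $t$ of which are thin, we can find in NC a reduction with gain $\Omega(t)$.
\end{lemma}

\begin{proof}
By connectivity, a thin vertex $v$ has exactly two neighbors $u$ and $w$. The odd set $S=\{u,v,w\}$ spans all $r$ edges at $v$, so $d(S)\le r$ and hence $d(S)=r$. By Lemma~\ref{lem:tight}, a single vertex is a substitute for $\piece{S}$. Each of these triples meets at most $3(r+1)$ others, so a maximal disjoint family contains $\Omega(t)$ of them. Contract its members. Each odd set of the result comes from an odd set of the original graph with the same cut, so the result is an $r$-graph.
\end{proof}

The second kind of reduction replaces a piece by one with the same patterns. To keep the graph an $r$-graph, we must also record how cuts can pass through the piece.

\begin{definition}
Let $S$ be a set of vertices of a piece $P$, and let $D$ be a set of its dangling edges. The \emph{cost} of $(S,D)$ is the number of internal edges leaving $S$, plus the number of dangling edges that are in $D$ or have their endpoint in $S$, but not both. For $p\in\{0,1\}$, let $\kappa_P(D,p)$ be the minimum cost of $(S,D)$ over all $S$ with $|S|\equiv p\pmod 2$, or $r$ if no such cost is less than $r$. A piece $P'$ \emph{mimics} $P$ if it has the same labels and the same patterns, and $\kappa_{P'}=\kappa_P$.
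\end{definition}

\begin{lemma}
\label{lem:mimic}
Replacing a piece of an $r$-graph by a piece that mimics it produces an $r$-graph. There is a function $f$ such that every piece with at most $h$ dangling edges is mimicked by a piece with at most $f(h)$ vertices.
\end{lemma}

\begin{proof}
Suppose that $P$ is replaced by $P'$ and that the result has an odd set $S'$ with $d(S')<r$. Let $D$ consist of the dangling edges whose endpoint outside $P'$ is in $S'$. Then $d(S')$ is the cost of $(S'\cap P',D)$ plus the number of edges of $\delta(S')$ having no endpoint in $P'$. Since this cost is less than $r$, some set $S$ in $P$ has the same parity as $S'\cap P'$ and no greater cost. Exchanging $S'\cap P'$ for $S$ gives an odd set of the original graph with fewer than $r$ leaving edges, a contradiction.

For the second statement, there are only finitely many possibilities for the patterns and the function $\kappa$ on at most $h$ labels. Choose a smallest piece for each possibility that occurs.
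\end{proof}

\begin{definition}
An \emph{$(h,K)$-pocket} is a connected vertex set $Y$ with $d(Y)\le h$ and $|Y|\ge K$.
\end{definition}

\begin{lemma}
\label{lem:pockets}
Fix constants $h$ and $c$. Given an $r$-graph with $N$ vertices, we can find in NC a reduction with the following property. If $N$ is sufficiently large and the graph has at least $N/\log^c N$ disjoint $(h,\log N)$-pockets, then the gain is at least $N/(4\log^{2c}N)$.
\end{lemma}

\begin{proof}
Let $\Lambda=2\log^c N$. List all $(h,\log N)$-pockets with at most $\Lambda$ vertices, by deleting each set of at most $h$ edges and examining the components. Select a maximal disjoint family of them. At least half of the pockets in the hypothesis are on the list, and each selected pocket meets at most $\Lambda$ of these. So at least $N/(4\log^{2c}N)$ pockets are selected.

For each selected pocket, compute its patterns by Edmonds' algorithm. Compute $\kappa$ by deleting each set of fewer than $r$ internal edges and trying every union of the resulting components, of which there are at most $r$. Then examine all pieces in order of their number of vertices until one is found that mimics the pocket. By Lemma~\ref{lem:mimic} this search takes constant time. Whether one piece mimics another does not depend on the surrounding graph, so we may make all the replacements together. Each new piece accounts for at most $(r+1)f(h)$ vertices and links, whereas the old one had at least $\log N$ vertices. For large $N$, each replacement gains at least one.
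\end{proof}

\section{Rotating Even Cycles}

The third kind of reduction acts on short even cycles. We first show that these are plentiful when few vertices are thin. We use the bound of Alon, Hoory, and Linial~\cite{AHL}, which implies that a simple graph with average degree $\bar d\ge 2$ and girth $g$ has at least $(\bar d-1)^{g/2-1}$ vertices.

\begin{lemma}
\label{lem:cycles}
Let $H$ be a simple graph with $m$ vertices and maximum degree at most $r$, in which at most $m/28$ vertices have degree less than three. Then $H$ has $\Omega(m/\log m)$ vertex-disjoint even cycles of length at most $20\log m$.
\end{lemma}

\begin{proof}
We first find one such cycle, assuming only that at most $m/14$ vertices have degree less than three. Note that $m\ge 4$. Suppose that there is no such cycle, and call a cycle short if its length is at most $10\log m$. Two short cycles cannot share an edge. If they did, their union would contain three internally disjoint paths with the same ends, two of which would form an even cycle. Hence a vertex of degree $k$ lies on at most $\lfloor k/2\rfloor$ short cycles.

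Delete one edge from each short cycle. Since each cycle has at least three vertices, the number of remaining edges is at least
\[
\sum_v\left(\frac{\deg v}{2}-\frac13\left\lfloor\frac{\deg v}{2}\right\rfloor\right)\ \ge\ \frac76\cdot\frac{13}{14}\,m\ =\ \frac{13}{12}\,m .
\]
Here each term is nonnegative, and is at least $7/6$ when $\deg v\ge3$. The remaining graph has average degree at least $13/6$, so its girth is at most $2+2\log_{7/6}m\le 10\log m$. But it has no short cycle, a contradiction.

Now repeatedly find an even cycle of length at most $20\log m$ and delete all edges at its vertices. Each vertex used in this way lowers the degrees of at most $r+1$ vertices. So we can continue until at least $m/(28(r+1))$ vertices have been used.
\end{proof}

Next we show how to simplify the graph along one cycle while respecting all odd sets inside a given region around it. Odd sets that extend beyond the region are treated in the next section.

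\begin{lemma}
\label{lem:rotate}
Let $G$ be a connected $r$-graph with $N$ vertices, let $C$ be an even cycle of length $O(\log N)$, and let $U$ be a connected set of $\log^{O(1)}N$ vertices containing $C$. In NC we can partition $U$ into connected odd sets, called \emph{nodes}, and choose new nonnegative integer multiplicities for the links of $C$ that join different nodes, with the following properties. Contracting the nodes and installing the new multiplicities turns $\piece{U}$ into a piece $P'$, and:
\begin{enumerate}\itemsep 0pt
\item[(i)] At least $r$ edges, counting dangling edges, leave every odd set of vertices of $P'$.
\item[(ii)] $P'$ is a substitute for $\piece{U}$.
\item[(iii)] Some node has more than one vertex, or some link of $C$ receives multiplicity zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a partition of $U$ into nodes and a rational weight $x$ on each link that leaves a node. A link of $C$ joining two different nodes is \emph{movable}. The other links leaving nodes are \emph{fixed}, and their weights always equal their multiplicities in $G$. For a node $X$, let $b_X$ be the integer obtained by subtracting from $r$ the total weight of the fixed links leaving $X$. We maintain four invariants.
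\begin{enumerate}\itemsep 0pt
\item[(a)] All weights are positive, and the weight leaving each node is $r$.
\item[(b)] The weight leaving each union of an odd number of nodes is at least $r$.
\item[(c)] If $Q$ is a set of nodes and $\sum_{X\in Q}b_X$ is odd, then the movable links leaving the union of $Q$ have total weight at least one.
\item[(d)] Each node $X$ is odd and connected, and each edge of $G$ leaving $X$ can be extended, by edges inside $X$, to a matching that covers $X$.
\end{enumerate}
A \emph{target} is a nonnegative integer weighting that agrees with $x$ on the fixed links and gives every node weight $r$. Every target satisfies (c), because the movable weight leaving $Q$ is an integer with the same parity as $\sum_{X\in Q}b_X$. Conversely, (a) and (c) imply that a target exists, by Theorem~\ref{thm:edmonds} applied to the graph of nodes and movable links.

Initially the nodes are single vertices and the weights are the multiplicities, so all four invariants hold. In each iteration we choose a target $z$. In the first iteration, we number the links around $C$ and let $k$ be the least multiplicity of an even-numbered link. We obtain $z$ by subtracting $k$ from the even-numbered links and adding $k$ to the others. In later iterations, any target will do.

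If $z$ satisfies (b), we stop and use it for the new multiplicities. Otherwise let $\alpha$ be the largest number in $[0,1]$ for which $(1-\alpha)x+\alpha z$ satisfies (b), and replace $x$ by this weighting. Since $\alpha<1$, the weights remain positive, and all the invariants still hold. By the choice of $\alpha$, there is now a union $S$ of an odd number of nodes with $x(\delta(S))=r$ and $z(\delta(S))<r$. It is not a single node. We merge its nodes into one and begin the next iteration.

The merge clearly preserves (a) and (b). For (c), let $j$ be the number of merged nodes, $w$ the fixed weight on links between them, and $w'$ the fixed weight leaving $S$. Since $j$ is odd,
\[
\sum_{X\subset S}b_X\ =\ rj-2w-w'\ \equiv\ r-w'\ =\ b_S\pmod 2 .
\]
So every instance of (c) after the merge was already an instance before it. For (d), apply Lemma~\ref{lem:tight} with the old nodes as vertices, and complete the resulting matching inside each old node using (d). If $S$ were disconnected, then by (b) one of its odd components would account for all of the weight leaving $S$. No link would leave its other components, contradicting the connectivity of $G$.

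Each iteration but the last reduces the number of nodes, so there are at most $|U|$ iterations. At the end, (i) is the stopping condition and (ii) follows from (d). If we stop in the first iteration then a link has multiplicity zero, and otherwise a merge has occurred. This proves (iii).

It remains to carry out an iteration in NC. There are at most $(r+1)^{|C|}=N^{O(1)}$ candidates for a target, and we try them all in parallel. Any set on which $z$ violates (b) is left by fewer than $r$ edges outside the links of $C$. So it is a union of components of a graph obtained from $G[U]$ by deleting the links of $C$ and fewer than $r$ other edges. As $U$ is connected, such a graph has at most $|C|+r$ components. We can therefore list all the violated sets, and compute $\alpha$ as the minimum over them of $(x(\delta(S))-r)/(x(\delta(S))-z(\delta(S)))$. Each iteration multiplies a bound on the common denominator of the weights by at most $r|U|$, so all numbers have polylogarithmically many bits.
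\end{proof}

\section{Simultaneous Rotations}

In this section, $G$ is a connected $r$-graph with $N$ vertices. We are given integer parameters $\ell\ge4$ and $K\ge 2$, both $O(\log N)$, with $K\le N$. Let $t_\ell$ denote the maximum number of vertex-disjoint even cycles of length at most $\ell$ in $G$. We will either rotate many of these cycles or show that $G$ has many pockets.

\begin{lemma}
\label{lem:groups}
In NC we can partition the vertices of $G$ into connected sets, called \emph{groups}, each having between $K$ and $3rK^2$ vertices.
\end{lemma}

\begin{proof}
Begin with single vertices as the parts, and call a part small if it has fewer than $K$ vertices. For $2K$ rounds, choose a maximal set of disjoint pairs of adjacent small parts and merge each pair. All parts then have fewer than $2K$ vertices. No edge can still join two different small parts, because in every round the part of at least one of its endpoints would have grown. Attach each remaining small part to an adjacent part that is not small. The resulting groups have at most $2K+2Kr\cdot K\le 3rK^2$ vertices.
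\end{proof}

Two groups are adjacent if an edge joins them. The resulting graph of groups has maximum degree at most $\Delta=3r^2K^2$. By the \emph{distance} of a group from a cycle, we mean its distance in this graph from the nearest group that meets the cycle.

\begin{definition}
The \emph{zone} of a cycle $C$ is the union of the groups at distance at most $r$ from $C$. A group in the zone is \emph{clean} if it contains no vertex of $C$.
\end{definition}

The zone of a cycle of length at most $\ell$ is connected and has $\log^{O(1)}N$ vertices. Because $G$ has bounded degree and $\ell=O(\log N)$, we can list all even cycles of length at most $\ell$. Select from them a maximal family $C_1,\dots,C_t$ whose zones $U_1,\dots,U_t$ are disjoint. Every listed cycle then meets a group at distance at most $2r$ from some $C_i$. For each $i$, these groups contain at most $\ell\Delta^{2r+2}$ vertices in total, so
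\begin{equation}
\label{eq:t}
t\ \ge\ t_\ell\big/\bigl(\ell\Delta^{2r+2}\bigr).
\end{equation}
Let $E_i$ be the set of all edges in the links of $C_i$, so that $|E_i|\le r\ell/2$. Let
\[
G_i=G-(E_1\cup\dots\cup E_i).
\]

\begin{definition}
The cycle $C_i$ \emph{fails} if some vertex set, left by fewer than $r$ edges of $G_i$, contains one clean group of $U_i$ and is disjoint from another. Otherwise $C_i$ \emph{passes}.
\end{definition}

Equivalently, $C_i$ fails if deleting fewer than $r$ edges from $G_i$ can destroy all paths between two clean groups of $U_i$. We can test this in NC, for all $i$ at once, by trying every set of fewer than $r$ edges.

\begin{lemma}
\label{lem:pass}
Apply Lemma~\ref{lem:rotate} to $C_i$ and $U_i$ for every cycle $C_i$ that passes, and make all of the resulting replacements. This is a reduction, and its gain is at least the number of cycles that pass.
\end{lemma}

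\begin{proof}
Let $G'$ be the resulting $r$-regular graph. It is obtained by contracting nodes and changing the multiplicities of existing links. By property (iii), each passing cycle causes the loss of a vertex or a link in its own zone, which gives the bound on the gain. We must show that $G'$ is an $r$-graph.

Regard each vertex outside the replaced zones as a node by itself. For a union $S$ of nodes, let $d'(S)$ be the size of its cut in $G'$. Since all nodes are odd, an odd set of $G'$ is the same as an odd set of $G$ that is a union of nodes. Suppose that such a set $S$ has $d'(S)<r$.

We may assume that $S$ and its complement $\bar S$ are both connected in $G$. To arrange this, replace $S$ by an odd component $S_1$ of $G[S]$, and then by an odd component $S_2$ of $G-S_1$. These are unions of nodes, because nodes are connected. They satisfy $\delta(S_2)\subseteq\delta(S_1)\subseteq\delta(S)$ in $G$. The complement of $S_2$ is connected because $G$ and $S_1$ are.

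Since $d(S)\ge r>d'(S)$, some passing cycle crosses the cut. Let $C_i$ be the \emph{last} passing cycle that does. An edge of $G_i$ leaving $S$ is not in $E_1\cup\dots\cup E_i$ by the definition of $G_i$, and it is not in $E_j$ for a later passing cycle by the choice of $i$. So it survives unchanged in $G'$. Therefore fewer than $r$ edges of $G_i$ leave $S$.

Both $S$ and $\bar S$ are odd, so by property (i) neither is contained in $U_i$. Both contain a vertex of $C_i$. Hence $G[S]$ has a path from $C_i$ to a vertex outside $U_i$. This path meets groups at each of the distances $1,2,\dots,r$ from $C_i$, and these are $r$ different clean groups of $U_i$. They contain no vertex of any selected cycle, so each is connected in $G_i$. Any one of them that is not contained in $S$ must therefore contain an edge of $G_i$ leaving $S$. As there are fewer than $r$ such edges, one of these groups is contained in $S$. By the same argument, a clean group of $U_i$ is contained in $\bar S$. So $C_i$ fails, a contradiction.
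\end{proof}

\begin{lemma}
\label{lem:fail}
If at least $t/2$ of the cycles fail, then $G$ has at least $t/(8r)$ disjoint $(16r^2\ell,K)$-pockets.
\end{lemma}

\begin{proof}
For each failing cycle $C_i$, choose a set $S_i$ witnessing the failure, and clean groups $A_i$ and $B_i$ of $U_i$ with $A_i\subseteq S_i$ and $B_i\cap S_i=\emptyset$. Let $Z_i$ be the set of edges of $G_i$ leaving $S_i$, so that $|Z_i|<r$. For distinct failing indices, draw an arc from $i$ to $j$ if some edge of $Z_i$ has both endpoints in $U_j$. The zones are disjoint, so each index has fewer than $r$ outgoing arcs. The underlying undirected graph thus has average degree at most $2r-2$, and it has an independent set $I$ with $|I|\ge t/(4r)$.

Form $H$ from $G$ by deleting $E_1\cup\dots\cup E_t$ and the sets $Z_i$ for $i\in I$. For each $i\in I$, no edge of $H$ leaves $S_i$. The groups $A_i$ and $B_i$ remain connected in $H$: they contain no edge of any $E_j$, no edge of $Z_i$ because each lies on one side of $S_i$, and no edge of any other deleted $Z_j$ because $I$ is independent.

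Now let $j<i$ both belong to $I$. The connected graph $G[U_i]$ is a subgraph of $G_j$ and contains no edge of $Z_j$. So all of $U_i$ lies on one side of $S_j$. Consequently $A_i$ and $B_i$ are separated by $S_i$, but not by any earlier set $S_j$ with $j\in I$. Put all of the groups $A_i$ and $B_i$ for $i\in I$ into one class, and refine this partition by the sets $S_i$ in increasing order of $i\in I$. Every step increases the number of classes. Groups in different classes lie in different components of $H$, so more than $|I|$ components of $H$ contain a group.

In forming $H$ we deleted at most $tr\ell/2+tr\le tr\ell$ edges, and each leaves at most two components. So, among the components $Y$ that contain a group, the average value of $d(Y)$ in $G$ is at most $2tr\ell/|I|\le 8r^2\ell$. At least half of these components have $d(Y)\le16r^2\ell$, and each of them has at least $K$ vertices.
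\end{proof}

Combining the two lemmas with~\eqref{eq:t}, and absorbing constant factors into the exponent, gives the following result.

\begin{lemma}
\label{lem:dichotomy}
There is a constant $\gamma$, depending only on $r$, with the following property. Given $G$, $\ell$, and $K$, let $\tau=t_\ell/(\ell K)^\gamma$. We can find in NC a reduction such that either its gain is at least $\tau$, or $G$ has at least $\tau$ disjoint $(16r^2\ell,K)$-pockets.
\end{lemma}

\section{Perfect Matching Algorithm}

We process the components of an $r$-graph independently and in parallel. For a connected $r$-graph $G$ with $N$ vertices, let $L=20\lceil\log N\rceil$. The algorithm has the following steps, in which the constants $h$ and $c$ are determined by the proof of Lemma~\ref{lem:progress}.

\begin{enumerate}
\item If $N=2$, return any edge. Otherwise compute the following reductions of $G$ in parallel.
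\begin{enumerate}
\item The reduction of Lemma~\ref{lem:thin}, which contracts thin vertices.
\item The reduction of Lemma~\ref{lem:dichotomy}, for every integer $\ell$ with $4\le\ell\le L$, and for each of the two values $K=448r^2\ell$ and $K=\lceil\log N\rceil$ that is at most $N$.
\item The reduction of Lemma~\ref{lem:pockets}, with the constants $h$ and $c$.
\end{enumerate}
\item If none has positive gain, find a perfect matching of $G$ by Edmonds' algorithm and return it.
\item Otherwise apply a reduction of largest gain, and recursively find a perfect matching in each component of the resulting graph.
\item Convert the union of these matchings to a perfect matching of $G$, by Lemma~\ref{lem:lift}.
\end{enumerate}

It remains to show that one of the reductions has large gain. The pockets supplied by Lemma~\ref{lem:dichotomy} can be used in step 1(c) only when $\ell$ is a constant. We will choose $\ell$ so that the pockets, if they exist, force this to be the case.

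\begin{lemma}
\label{lem:progress}
There are constants $h$ and $c$ such that, for all sufficiently large $N$, one of the reductions in step 1 has gain at least $N/\log^{O(1)}N$.
\end{lemma}

\begin{proof}
If more than $N/28$ vertices are thin, step 1(a) suffices. Otherwise Lemma~\ref{lem:cycles} gives $t_L=\Omega(N/\log N)$. Let $a=2\gamma+1$. Choose an integer $\ell$ with $4\le\ell\le L$ that maximizes $t_\ell/\ell^a$, and call the maximum $\mu$. Then
\[
\mu\ \ge\ t_L/L^a\ =\ \Omega(N/\log^{a+1}N).
\]
Apply Lemma~\ref{lem:dichotomy} with this $\ell$ and with $K=448r^2\ell$. For these parameters,
\begin{equation}
\label{eq:tau}
\tau\ =\ \frac{t_\ell}{(448r^2\ell^2)^\gamma}\ =\ \frac{\mu\,\ell}{(448r^2)^\gamma}.
\end{equation}
If the gain is at least $\tau$, we are done. Otherwise $G$ has at least $\tau$ disjoint $(16r^2\ell,K)$-pockets. If half of them contain a thin vertex, then step 1(a) has gain $\Omega(\tau)$, and again we are done. So assume that at least $\tau/2$ of the pockets contain no thin vertex.

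In such a pocket $Y$, a vertex with fewer than three neighbors in $Y$ is incident to an edge leaving $Y$. There are at most $16r^2\ell=K/28\le|Y|/28$ such vertices, so Lemma~\ref{lem:cycles} applies to the simple graph underlying $G[Y]$. Classify these pockets by the value of $j=\lceil\log|Y|\rceil$. Since $\sum_{j\ge1} 1/j^2<2$, some value $j$ occurs for at least $\tau/(4j^2)$ of them. Each of these contains $\Omega(2^j/j)$ disjoint even cycles of length at most $20j$, and $20j\le L$. By the maximality of $\mu$,
\[
\mu\ \ge\ \frac{t_{20j}}{(20j)^a}\ =\ \Omega\!\left(\tau\cdot\frac{2^j}{j^{a+3}}\right)\ =\ \Omega(\tau).
\]
The last step holds because $2^j/j^{a+3}$ has a positive lower bound, depending only on $a$, over all $j\ge1$. Comparing this with~\eqref{eq:tau} shows that $\ell\le\ell_0$, for a constant $\ell_0$ that depends only on $r$.

Set $h=16r^2\ell_0$ and $c=a+\gamma+2$. Apply Lemma~\ref{lem:dichotomy} once more, with the same $\ell$ but with $K=\lceil\log N\rceil$. As $t_\ell\ge\mu$ and $\ell\le\ell_0$, the new value of $\tau$ is at least $N/\log^cN$ for large $N$. So either step 1(b) gains this much, or $G$ has this many disjoint $(h,\log N)$-pockets. In the latter case, step 1(c) gains at least $N/(4\log^{2c}N)$ by Lemma~\ref{lem:pockets}.
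\end{proof}

\begin{theorem}
\label{thm:main}
For every fixed $r$, we can find a perfect matching in an $r$-graph in NC. In particular, we can find a perfect matching in a bridgeless cubic graph in NC.
\end{theorem}

\begin{proof}
Every reduction produces an $r$-graph, which has a perfect matching. Correctness therefore follows from Lemma~\ref{lem:lift} by induction on the size.

Let the input have $n$ vertices. An $r$-graph with $N$ vertices has size between $N$ and $(r+1)N$, and the algorithm never increases the total size. By Lemma~\ref{lem:progress}, step 2 runs Edmonds' algorithm only on components of bounded size. For a component above a fixed size, one level of recursion multiplies its size by at most $1-1/\log^{O(1)}n$. Below that size, only a bounded number of further levels are possible. Thus the recursion has polylogarithmic depth. At each level the components have total size $O(n)$, and all steps are in NC.

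Finally, in a cubic graph $d(S)$ is odd whenever $S$ is odd. If the graph is bridgeless then $d(S)\ne1$, so it is a $3$-graph.
\end{proof}

\section{Rounding Algorithm}

We now extend the algorithm to fractional matchings that need not be perfect. The \emph{matching polytope} of a graph is the convex hull of its matchings. Each point $x$ in it is nonnegative, has weight at most one at each vertex, and has weight at most $(|S|-1)/2$ inside each odd set $S$. By Edmonds' theorem~\cite{Edm2}, these conditions are also sufficient.

If $rx$ is integral, we can view $rx$ as a vector of multiplicities. This gives a multigraph of maximum degree at most $r$ in which every odd set $S$ spans at most $r(|S|-1)/2$ edges. Call such a multigraph \emph{$r$-sparse}. Every $r$-graph is $r$-sparse, and so is every subgraph of an $r$-sparse graph.

Suppose that $G$ is $r$-sparse, with $n$ vertices and $m$ edges. Give each vertex $v$ its own $r-\deg v$ \emph{slots}, for a total of $rn-2m$ slots. Form a graph $G^+$ from $r$ disjoint copies of $G$ by adding one new vertex for each slot, adjacent to all $r$ copies of the vertex that owns the slot.

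\begin{lemma}
\label{lem:copies}
The graph $G^+$ is an $r$-graph.
\end{lemma}

\begin{proof}
It is $r$-regular by construction. For a vertex set $S$ of $G$, let $s(S)$ be the set of slots that its vertices own. The quantity $d(S)+|s(S)|$ equals $r|S|$ minus twice the number of edges spanned by $S$. So it has the parity of $r|S|$, and it is at least $r$ when $S$ is odd.

An odd set of $G^+$ consists of a set $T$ of slots and a set $S_i$ in the $i$th copy of $G$, for $i=1,\dots,r$. Its cut has size $k_1+\dots+k_r$, where
\[
k_i=d(S_i)+|s(S_i)\mathbin{\triangle}T| .
\]
Suppose first that $|S_i|$ and $|S_j|$ have different parities for some $i$ and $j$. Then $S=S_i\mathbin{\triangle}S_j$ is odd, and the triangle inequality for symmetric differences gives $k_i+k_j\ge d(S)+|s(S)|\ge r$. Otherwise all the $|S_i|$ have the same parity $p$. Then $rp+|T|$ is odd, because the whole set is odd. Since $k_i\equiv rp+|T|\pmod2$, each of the $r$ numbers $k_i$ is at least one.
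\end{proof}

\begin{theorem}
\label{thm:round}
Fix $r$. Given a graph and a point $x$ of its matching polytope whose coordinates are multiples of $1/r$, we can find in NC a matching in the support of $x$ that has at least $\sum_e x_e$ edges and covers every vertex at which $x$ has weight one. Equivalently, in an $r$-sparse graph with $m$ edges, we can find in NC a matching with at least $m/r$ edges that covers every vertex of degree $r$.
\end{theorem}

\begin{proof}
Find a perfect matching of $G^+$, using Lemma~\ref{lem:copies} and Theorem~\ref{thm:main}. It matches the $rn-2m$ slots into the $r$ copies of $G$, so some copy has at most $n-2m/r$ vertices matched to slots. The remaining vertices of that copy are matched to each other by at least $m/r$ edges. They include all vertices of degree $r$, since those own no slots.
\end{proof}

The following consequences are parallel versions of known existence results. The second is a form of Plesn\'ik's theorem~\cite{Ple}, and the third attains a bound of Biedl et al.~\cite{BDDFK}.

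\begin{corollary}
\label{cor}
For every fixed $r$, we can find each of the following in NC.
\begin{enumerate}\itemsep 0pt
\item A maximum matching in an $r$-regular $(r-1)$-edge-connected graph.
\item A perfect matching in an $r$-graph that avoids any $r-1$ given edges, or that contains any one given edge.
\item A matching with at least $n/2-\lambda/3$ edges in a connected $n$-vertex cubic graph whose tree of $2$-edge-connected components has $\lambda$ leaves. This matching is perfect if all bridges lie on one path.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), every odd set $S$ has $d(S)\equiv r\pmod 2$, so $d(S)\ge r$ unless $S$ is the whole vertex set. If $n$ is even, the graph is an $r$-graph. If $n$ is odd, deleting a vertex leaves an $r$-sparse graph with $rn/2-r$ edges. Theorem~\ref{thm:round} then gives at least $\lceil n/2-1\rceil=(n-1)/2$ matched edges.

For (2), delete the $r-1$ edges. Theorem~\ref{thm:round} gives a matching with more than $n/2-1$ edges, which must be perfect. To force an edge into the matching, delete the other $r-1$ edges at one of its endpoints.

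For (3), if there are no bridges, apply Theorem~\ref{thm:main}. Otherwise delete one edge inside each leaf component. Such an edge exists because a component with only one vertex is incident to three bridges. An odd set $S$ of the cubic graph spans more than $3(|S|-1)/2$ edges only if $d(S)=1$, and then it spans exactly one edge too many. Such a set is a side of a bridge, so it contains a leaf component and loses an edge. The remaining graph is therefore $3$-sparse and has $3n/2-\lambda$ edges, and we apply Theorem~\ref{thm:round}. If all bridges lie on one path, then $\lambda\le2$.
\end{proof}

\section{Discussion and Open Problems}

Our results leave several questions unanswered.

\begin{itemize}
\item Can the restriction to fixed $r$ be removed? An NC algorithm for rounding arbitrary points of the matching polytope would reduce the general matching problem to finding a fractional solution. We use the bound on $r$ to keep zones small, to enumerate small cuts, and to have finitely many types of piece. Even the case $r=\log n$ appears to need a new idea.
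\item Given edge weights on an $r$-graph, can we find in NC a perfect matching with at most a $1/r$ fraction of the total weight? The obstacle is Lemma~\ref{lem:mimic}, since weighted pieces have infinitely many types. This is closely related to the question of Eppstein and Vazirani~\cite{EV} on weighted matching-mimicking networks.
\item The algorithm is explicit, but one constant in its running time depends on the function $f$ of Lemma~\ref{lem:mimic}, for which our proof gives no bound. Is there a version with explicit constants, or one that does nearly linear work on bridgeless cubic graphs?
\item The NC algorithm for bipartite matching~\cite{CGGRT} deals with Hall's condition in graphs that have no parity obstructions. Ours deals with parity obstructions in graphs for which Hall's condition is automatic. Can the two be combined to find perfect matchings in all graphs, or at least in all minor-closed families?
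\end{itemize}

\end{document}
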